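# A short proof of the Deligne–Riemann–Roch isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eriksson and Freixas i Montplet lifted the degree-one Grothendieck–Riemann–Roch formula to a canonical isomorphism of ℚ-line bundles, for flat locally projective local complete intersections over any quasi-compact base. Most of their proof checks that diagrams commute. We replace these checks by one elementary rigidity theorem: a unit attached to all flat projective families with vector bundles, compatibly with base change and disjoint unions, has square 1. This gives their theorem in full. It also shows that the relative isomorphism is compatible with Grothendieck duality, which they left open.

## 1. Introduction

A *family of dimension $n$* is a flat, finitely presented, locally projective morphism $f\colon X\to S$ whose fibres are empty or of pure dimension $n$. It is *bounded* if, for some fixed $a$, it embeds in $\mathbb P^a_S$ locally on $S$. Every family over a quasi-compact base is bounded, and so are its base changes.

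Write $\lambda_f(E)=\det Rf_*E$ for the Knudsen–Mumford determinant and $\langle\,\cdot\,\rangle_X$ for Elkik's intersection bundles. If $f$ is a local complete intersection (lci), write $T_f$ for its tangent complex and put $\omega_f=(\det T_f)^{-1}$.

**Theorem A** (Eriksson–Freixas i Montplet [EF2, Theorem A and §§7.3–7.4]). *For every bounded lci family $f\colon X\to S$ and every perfect complex $E$ on $X$ there is an isomorphism of ℚ-line bundles*
$$\mathrm{RR}_f(E)\colon\ \lambda_f(E)\longrightarrow\langle \mathrm{ch}(E)\,\mathrm{td}(T_f)\rangle_X$$
*with the following properties.*

1. *It is compatible with isomorphisms of $S$-schemes.*
2. *It is compatible with arbitrary base change. Its denominator is bounded independently of $E$ and of the base change.*
3. *It is functorial and additive in $E$.*
4. *It is compatible with the projection formula.*
5. *If $S$ is Noetherian, it is compatible with Grothendieck duality.*
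6. *For a regular closed immersion of families $i\colon Y\to X$, one has $\mathrm{RR}_{fi}(E)=\rho_i\circ\mathrm{RR}_f(i_*E)$. Here $\rho_i$ is the Riemann–Roch isomorphism of $i$ (§4).*

*Properties 2, 3 and 6 characterize these isomorphisms.*

### Previous results

Deligne [D] posed the problem and solved it for smooth curves. Elkik [El] constructed the right-hand side in all dimensions, and [EF1] developed it over arbitrary bases. Related functorial Riemann–Roch theorems were proved by Franke [Fr] and Eriksson [Er] under regularity assumptions, and by Rössler [R] for smooth morphisms.

To my knowledge, [EF2] contains the only proof of Theorem A. It factors a morphism into a regular immersion and a projective bundle, and constructs an isomorphism for each. These constructions are short. The difficulty is their compatibility, which is proved case by case in [EF2, §§4.2–4.3, 5.3–5.4, 6.2–6.4, 7.1, 7.4].

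### What is new

The new ingredient is the rigidity theorem, Theorem 2.1. It implies that the required diagrams commute *however their arrows were constructed*, provided the constructions are natural. Its proof does not involve intersection bundles. It uses families that are allowed to be non-reduced, disconnected and not lci.

Once rigidity is known, the classical proof of Riemann–Roch lifts directly. We also obtain two stronger conclusions (Theorem B, §4):

- The isomorphisms for regular immersions and for projective bundles are characterized by naturality alone, with no normalization.
- The relative isomorphism, for any lci morphism between families, is compatible with Grothendieck duality. This answers the question at the end of [EF2, §7.4].

No result of [EF2] is used. From the foundational paper [EF1] we take the definition of the right-hand side and the basic Chern class isomorphisms listed in §3. We do not invoke its theorem that these isomorphisms commute with one another.

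### Borrowed ideas

The outline of §4 is Grothendieck's, in the form given in [FL]. The two constructions in §4.1 are essentially those of [EF2]. Deducing uniqueness from the absence of units on a moduli space goes back to Mumford and Deligne. Deformation over $\mathbb P^1$ is used for specific diagrams in [EFW, EF2]. Degenerations of finite algebras to square-zero algebras are familiar from [HJNTY]. The twisted degeneration in §2.3 is similar in spirit to the cobordism relations of [LP].

## 2. Rigidity

A *configuration* over $S$ is a chain of families
$$X=X_0\supset X_1\supset\dots\supset X_k\qquad(k\ge0),$$
joined by regular closed immersions, together with a finite list of vector bundles on each $X_j$. A *type* prescribes $k$, the dimensions, the lengths of the lists, and the ranks of some of the bundles. We often denote a configuration simply by $X$.

An *invariant* of a given type attaches a unit $u(X)\in\Gamma(S,\mathcal O_S)^\times$ to every configuration of that type over every Noetherian scheme $S$. It must depend only on the isomorphism class, commute with base change, and satisfy
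$$u(X\sqcup X')=u(X)\,u(X').$$

**Theorem 2.1.** *Every invariant satisfies $u^2=1$.*

### 2.1. Degenerations

Since $\Gamma(\mathbb P^1_S,\mathcal O)=\Gamma(S,\mathcal O)$, we have the following principle.

**(P)** *The fibres at $0$ and $\infty$ of a configuration over $\mathbb P^1_S$ have the same invariant.*

Let $t$ be the coordinate section of $\mathcal O_{\mathbb P^1}(1)$ vanishing at $\infty$. We use two standard degenerations.

**Splitting an extension.** Given an exact sequence $0\to F'\to F\to F''\to0$ on $X$, pull it back to $X\times\mathbb P^1$ and then along $t\colon F''(-1)\to F''$. The result is an extension of $F''(-1)$ by $F'$. It is the given extension at $0$ and is split at $\infty$.

**Deformation to the normal cone** [Fu, §5.1]. Let $Y\subset X$ be a regular immersion of families of dimensions $n-d$ and $n$, with normal bundle $N$. Let $\widetilde X$ be the blow-up of $X$ along $Y$, with exceptional divisor $H$. Let $M$ be the blow-up of $X\times\mathbb P^1$ along $Y\times\infty$, with exceptional divisor
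$$P=\mathbb P_Y(N^\vee\oplus\mathcal O).$$

For the ideal $I$ of either centre, the sheaves $I^m/I^{m+1}$ are locally free on the centre, hence $S$-flat. So both blow-ups are $S$-flat and commute with base change. By the fibrewise flatness criterion, $M$ is a family of dimension $n$ over $\mathbb P^1_S$.

We have $M_0=X$, and $M_\infty=P+\widetilde X$ as Cartier divisors, with $P\cap\widetilde X=H$. Hence there is an exact sequence
$$0\to\mathcal O_{\widetilde X}(-H)\to\mathcal O_{M_\infty}\to\mathcal O_P\to0.\tag{1}$$
The immersion $j\colon Y\times\mathbb P^1\to M$ misses $\widetilde X$, and at $\infty$ it is the zero section $z\colon Y\to P$. It is regular because it is regular on each fibre [EGA, 19.2.4].

### 2.2. Extending an invariant to sheaves

Fix an invariant $u$ and a configuration $X$, with $X_0$ of dimension $n$. A coherent sheaf on $X$ is *admissible* if it is $S$-flat and locally free near $X_1$. The second condition is void if $k=0$.

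A finite morphism $\pi\colon X'\to X$ is *admissible* if $X'$ is a family of dimension $n$ and $\pi_*\mathcal O_{X'}$ is admissible. Then $\pi$ is finite locally free near $X_1$. So pulling back the subschemes and bundles makes $X'$ a configuration of the same type.

For an admissible sheaf $F$, let $X[F]=\operatorname{Spec}_X(\mathcal O_X\oplus F)$, with $F^2=0$. The morphism $X[F]\to X$ is admissible. Put
$$u(X;F)=u(X[F])/u(X).$$

**Lemma 2.2.**

(a) *If $\pi\colon X'\to X$ is admissible, then $u(X')=u(X;\pi_*\mathcal O_{X'})$.*

(b) *The function $u(X;-)$ is multiplicative on short exact sequences of admissible sheaves.*

(c) *If $\pi$ is admissible and $F$ is admissible on $X'$, then $u(X';F)=u(X;\pi_*F)$.*

*Proof.* (a) Put $A=\pi_*\mathcal O_{X'}$. On $X\times\mathbb P^1$, give $A(-1)$ the product $(b,b')\mapsto tbb'$. Adjoin a unit to obtain an algebra $\mathcal O\oplus A(-1)$.

Where $t\neq0$, multiplication by $t$ identifies $A(-1)$ with the ring $A$, so the algebra is $\mathcal O\times A$. At $\infty$ it is the square-zero algebra $\mathcal O\oplus A$. Its spectrum is therefore a configuration over $\mathbb P^1_S$ with fibres $X\sqcup X'$ at $0$ and $X[A]$ at $\infty$. By (P), $u(X)u(X')=u(X[A])$.

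(b) By splitting the extension and using (P), it suffices to treat a direct sum. Applying (a) to $X[F]$ gives
$$u(X;\mathcal O\oplus F)=u(X)\,u(X;F).$$
Applying (a) to $X[F']\sqcup X[F'']$, and then this formula twice, gives
$$u(X)^2\,u(X;F')\,u(X;F'')=u(X;\mathcal O^{\oplus2}\oplus F'\oplus F'')=u(X)^2\,u(X;F'\oplus F'').$$

(c) The sheaf $\pi_*F$ is admissible, because $\pi$ is finite, and is locally free near $X_1$. By (a) and (b),
$$u(X'[F])=u(X;\pi_*\mathcal O_{X'}\oplus\pi_*F)=u(X')\,u(X;\pi_*F).\qquad\square$$

Now suppose that $M\to\mathbb P^1_S$ is given the structure of a configuration whose subschemes miss $\widetilde X$. The inclusions of $P$ and $\widetilde X$ in $M_\infty$ are then admissible. By (P), Lemma 2.2 and (1),
$$u(M_0)=u(M_\infty;\mathcal O)=u(P)\cdot u(\widetilde X;\mathcal O(-H)).\tag{2}$$

### 2.3. Proof of Theorem 2.1

Call an invariant *normalized* if it equals 1 on all configurations over $\operatorname{Spec}\mathbb Z$. The square of any invariant is normalized. So it suffices to show that every normalized invariant $u$ equals 1.

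We repeatedly use the following observation. Suppose a construction of configurations from those of another type commutes with base change and disjoint unions. Then its composite with $u$ is a normalized invariant of that other type.

**The case $k=0$.** A configuration is now a tuple $(X,V_1,\dots,V_m)$. We use induction on the dimension $n$, for all types at once. For $n<0$ the family is empty and $u=1$.

By localization and faithfully flat base change, we may assume that $S$ is local with infinite residue field $\kappa$. By decomposing $X$, we may assume that all ranks are constant.

*Step 1: blowing up and twisting.* Let $Y\subset X$ be a regular immersion of families, of codimension $d\geq1$. We claim that, for all integers $e_1,\dots,e_m$,
$$u(X,V_1,\dots,V_m)=u(\widetilde X,V_1(e_1H),\dots,V_m(e_mH)).\tag{3}$$

Equip $M$ with the bundles $V_a\otimes\mathcal O(e_aP)$. These restrict to $V_a$ on $M_0$, to $V_a(e_aH)$ on $\widetilde X$, and to $V_a|_Y\otimes\mathcal O_P(-e_a)$ on $P$. The configuration on $P$ is thus constructed from $(Y,N,V_1|_Y,\dots,V_m|_Y)$, which has dimension less than $n$. By induction, $u(P)=1$.

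By (2), the left side of (3) equals $u(\widetilde X;\mathcal O(-H))$, where $\widetilde X$ carries the bundles $V_a(e_aH)$. Apply the same argument to the divisor $H\subset\widetilde X$, with these bundles and no further twist. Blowing up $H$ does not change $\widetilde X$, so the right side of (3) has the same value.

*Step 2: regular sections.* Let $V$ be a globally generated bundle of constant positive rank on $X$. Then $V$ has a regular section whose zero scheme is a family.

To see this, let $\Gamma$ be the image of $H^0(X,V)$ in $H^0(X_\kappa,V)$, viewed as an affine space over $\kappa$. The universal section on $X_\kappa\times\Gamma$ is regular, since evaluation $\Gamma\otimes\mathcal O\to V$ is surjective. Its zero scheme is flat over a dense open subset of $\Gamma$. Over that subset the Koszul resolution remains exact on fibres.

Choose a $\kappa$-point of this subset and lift it to $H^0(X,V)$. The lift is regular with $S$-flat zero scheme along the closed fibre [EGA, 11.3.8]. The same then holds everywhere, by openness and properness.

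*Step 3: reduction to trivial bundles.* Suppose $V_1$ has rank at least 2. Choose a regular section of a sufficiently ample twist of $V_1$, and blow up its zero scheme. On the blow-up, $V_1$ has a line subbundle $L$. By (3) with all $e_a=0$, followed by splitting the extension,
$$u(X,V_1,V_2,\dots)=u(\widetilde X,L\oplus V_1/L,V_2,\dots).$$
The right side is an invariant of $(\widetilde X,L,V_1/L,V_2,\dots)$. By repeating this step, we may assume that all the $V_a$ are line bundles.

For a relative Cartier divisor $Y$, formula (3) says that twisting any $V_a$ by $\mathcal O(\pm Y)$ does not change $u$. By Step 2, every line bundle has the form $\mathcal O(Y-Y')$. So we may assume that all the $V_a$ are trivial.

*Step 4: reduction to $\mathbb Z$.* A general linear projection gives a finite morphism $\pi\colon X\to\mathbb P^n_S$. Equip $\mathbb P^n_S$ with trivial bundles. By Lemma 2.2(a),
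$$u(X)=u(\mathbb P^n_S;\pi_*\mathcal O_X).$$

An $S$-flat coherent sheaf on $\mathbb P^n_S$ has a finite resolution by vector bundles with $S$-flat syzygies. Indeed, the $n$-th syzygy is $S$-flat and locally free on the closed fibre, hence locally free. Since $S$ is local, $K_0(\mathbb P^n_S)$ is generated by the $\mathcal O(l)$.

By Lemma 2.2(b), $u(X)$ is therefore a product of powers of the units $u(\mathbb P^n_S;\mathcal O(l))$. These are pulled back from $\operatorname{Spec}\mathbb Z$, so they equal 1.

**The case $k\geq1$.** We use induction on $k$. Deform to the normal cone of $X_1\subset X$, and consider the chain
$$M\supset X_1\times\mathbb P^1\supset\dots\supset X_k\times\mathbb P^1$$
with the pulled-back bundles. Formula (2) gives $u(X)=u(P)\,u(\widetilde X;\mathcal O(-H))$.

The configuration on $P$ is constructed from the shorter chain $X_1\supset\dots\supset X_k$, after adding $N$ and the restrictions of the bundles of $X_0$ to the list on $X_1$. So $u(P)=1$ by induction. In $\widetilde X$ and $\widetilde X[\mathcal O(-H)]$ all the subschemes are empty, so the second factor is 1 by the case $k=0$. $\square$

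## 3. Intersection bundles and coherence

### 3.1. The formalism

Everything below commutes with base change. We therefore work over affine bases on which the families are projective, and glue in §4.3. Pullbacks are often omitted from the notation.

Let $\mathcal V(X)$ be Deligne's Picard category of virtual bundles [D, §4], whose homotopy groups are $K_0(X)$ and $K_1(X)$. In our setting it is equivalent to the virtual category of perfect complexes [TT]. An lci morphism of families $f\colon X\to Y$ induces $f_!\colon\mathcal V(X)\to\mathcal V(Y)$. These functors satisfy transitivity, Tor-independent base change and the projection formula [EF1, Proposition 4.12].

Let $\mathrm{CH}(X)$ be the Chern category of [EF1, §5]. Its objects are formal series in Chern classes, and Whitney isomorphisms are among its morphisms. After tensoring with ℚ, it receives the additive functor $\mathrm{ch}$ and the multiplicative functor $\mathrm{td}$ from $\mathcal V(X)$.

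For $X$ of dimension $n$, intersection bundles define an additive functor $Q\mapsto\langle Q\rangle_X$ from $\mathrm{CH}(X)_{\mathbb Q}$ to ℚ-line bundles on $S$ [EF1, §§7–8]. It depends only on the part of degree $n+1$. We discard terms of too large a degree to contribute, so all series may be taken to be polynomials. Over the open and closed part of $S$ where $X$ is empty, all intersection bundles are trivial.

We use the following isomorphisms. The symbol $Q$ denotes an arbitrary object of the Chern category, called the *test class*.

**(I1) Restriction** [EF1, Corollary 8.6]. If a bundle $W$ of rank $d$ has a regular section with $S$-flat, possibly empty, zero scheme $Y$, then
$$\langle Q\,c_d(W)\rangle_X\simeq\langle Q\rangle_Y.$$

**(I2) Projection** [EF1, Corollary 8.6]. Let $V$ have rank $r\geq1$ on $Y$, and put $h=c_1(\mathcal O(1))$ on $\mathbb P(V)$. For $Q$ on $Y$, the bundle $\langle Q\,h^l\rangle_{\mathbb P(V)}$ is trivial if $l<r-1$, and is isomorphic to $\langle Q\rangle_Y$ if $l=r-1$.

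**(I3) Chern class identities** [EF1, Corollary 8.6, Propositions 8.11, 8.12, 9.1, Theorem 9.5]. Let $W$ be a bundle of rank $r$, let $L$ be a line bundle, and let $E,F$ be virtual bundles. The following isomorphisms hold inside $\langle Q\cdot(-)\rangle_X$:
$$c_k(W)\simeq0\quad(k>r),\qquad c_1(E)\simeq c_1(\det E),\qquad c_k(E^\vee)\simeq(-1)^kc_k(E),$$
$$c_k(W\otimes L)\simeq\sum_{l=0}^k\binom{r-k+l}{l}c_{k-l}(W)\,c_1(L)^l\quad(k\le r),$$
$$\mathrm{ch}(E\otimes F)\simeq\mathrm{ch}(E)\,\mathrm{ch}(F),\qquad \sum_k(-1)^k\mathrm{ch}(\Lambda^kW^\vee)\simeq c_r(W)\,\mathrm{td}(W)^{-1}.$$
The last one is the Borel–Serre isomorphism.

All these isomorphisms are functorial and additive in $Q$. Those involving virtual bundles are functorial in them and respect their sums.

**Definition.** A construction of isomorphisms of ℚ-line bundles is *natural* if there is an integer $\mu\geq1$, depending only on the dimensions of the families involved, with the following property. For test classes with integer coefficients, its $\mu$-th power is an isomorphism of ordinary line bundles, compatible with isomorphisms of the data, base change and disjoint unions.

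Equalities between natural isomorphisms, including additivity, are always meant with such a uniform exponent.

The isomorphisms (I1)–(I3) are natural by their construction in [EF1]. As for disjoint unions, intersection bundles are built from Deligne pairings, a pairing on $X\sqcup X'$ is the tensor product of the pairings on $X$ and $X'$, and each isomorphism is constructed piece by piece. As for $\mu$, denominators arise only from signs and from the series $\mathrm{ch}$ and $\mathrm{td}$ in degrees at most $n+1$. Composites of natural isomorphisms are natural.

### 3.2. Coherence

Fix a type of configuration. Let $B$ be either $X_k$ or a fibre product over $X_k$ of projective bundles $\mathbb P(V|_{X_k})$, where the $V$ are bundles of prescribed rank in the configuration.

**Corollary 3.1.** *Let $\alpha$ and $\beta$ be natural isomorphisms with the same source and target. Suppose they depend on a configuration, a test class $Q$ on $X_0$, a virtual bundle $E$ on $B$, and finitely many further virtual bundles on $X_0$. If both are additive in $Q$ and $E$, then $\alpha=\beta$. The same holds if they are defined only over Noetherian bases.*

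*Proof.* The automorphism $(\beta^{-1}\alpha)^\mu$ is a unit $u$ on the base. It depends only on isomorphism classes, and it turns sums in $Q$ or $E$, and disjoint unions, into products.

After partitioning $X_0$, we may assume that $Q$ is a monomial in Chern classes of vector bundles. By the projective bundle formula for $K_0(B)$, we may assume that $E$ is a vector bundle from $X_k$ twisted by powers of the tautological line bundles. Write each further virtual bundle as a difference of two vector bundles.

Fix the shape of the monomial and the twists, and add all these vector bundles to the configuration. The units $u$ glue over arbitrary bases and define an invariant. By Theorem 2.1, $u^2=1$ over Noetherian bases. Locally, any configuration is a base change of one over a Noetherian base [EGA, §§8–9, 11.2.6, §19.8]. Hence $\alpha^{2\mu}=\beta^{2\mu}$ in all cases. $\square$

## 4. The relative isomorphism

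For a test class $Q$ and virtual bundles $E,T$ on $X$, put
$$I_X(Q,E,T)=\langle Q\,\mathrm{ch}(E)\,\mathrm{td}(T)\rangle_X.$$
A *Riemann–Roch isomorphism* for an lci morphism of families $f\colon X\to Y$ is an isomorphism
$$\rho_f\colon\ \langle Q\,\mathrm{ch}(f_!E)\rangle_Y\longrightarrow\langle Q\,\mathrm{ch}(E)\,\mathrm{td}(T_f)\rangle_X.$$
It must be functorial and additive in the test class $Q$ on $Y$ and in $E\in\mathcal V(X)$, commute with base change, and have bounded denominators.

Taking $Q\,\mathrm{td}(T)$ as the test class gives, functorially in $T\in\mathcal V(Y)$,
$$\rho_f\colon\ I_Y(Q,f_!E,T)\longrightarrow I_X(Q,E,T_f+T).\tag{4}$$

For $X\xrightarrow{f}Y\xrightarrow{g}Z$, define $\rho_g*\rho_f$ as the composite
$$I_Z(Q,g_!f_!E,T)\xrightarrow{\rho_g}I_Y(Q,f_!E,T_g+T)\xrightarrow{\rho_f}I_X(Q,E,T_f+T_g+T).$$
This is a Riemann–Roch isomorphism for $gf$, through $(gf)_!\simeq g_!f_!$ and the transitivity isomorphism $T_{gf}\simeq T_f+T_g$ (cf. [EF1, Lemma 9.2]).

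The operation $*$ is associative because these two identifications are. For the second, take $X\to Y\to Z\to W$ and embed $X,Y,Z$ in projective spaces $\mathbb P_1,\mathbb P_2,\mathbb P_3$. Let $N_1\subset N_2\subset N_3$ be the normal bundles of $X$ in
$$Y\times\mathbb P_1\ \subset\ Z\times\mathbb P_2\times\mathbb P_1\ \subset\ W\times\mathbb P_3\times\mathbb P_2\times\mathbb P_1.$$
The complexes $[T_{\mathbb P_1}\oplus\dots\oplus T_{\mathbb P_a}\to N_a]$, for $a=1,2,3$, form one filtration that induces all the transitivity triangles. Compatibility with filtrations is an axiom of the virtual category.

**Theorem B.**

(a) *There is exactly one natural Riemann–Roch isomorphism for regular immersions of families, and exactly one for projective bundles.*

(b) *These extend uniquely to Riemann–Roch isomorphisms $\rho_f$ for all lci morphisms of bounded families, compatible with isomorphisms and base change, such that $\rho_{gf}=\rho_g*\rho_f$.*

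(c) *Each $\rho_f$ is compatible with the projection formula and, over Noetherian bases, with Grothendieck duality.*

Part (c) is made precise and proved in §5.

### 4.1. Proof of (a)

Uniqueness is Corollary 3.1. So any natural construction will do.

**Regular immersions.** Let $i\colon Y\to X$ have codimension $d$, and use the notation of §2.1. On $M$ put
$$G=j_!(\mathrm{pr}_Y^*E),\qquad R=Q\,\mathrm{ch}(G).$$
By Tor-independent base change, $G$ restricts to $i_!E$ on $M_0$, to $z_!E$ on $P$, and to $0$ on $\widetilde X$.

View $M$ as a family over $S$. The coordinate on $\mathbb P^1$ gives $\mathcal O(M_0)\simeq\mathcal O(P)\otimes\mathcal O(\widetilde X)$. By (I1) and (I3),
$$\langle Q\,\mathrm{ch}(i_!E)\rangle_X\simeq\langle R\,c_1(\mathcal O(M_0))\rangle_M\simeq\langle R\rangle_P\otimes\langle R\rangle_{\widetilde X}\simeq\langle Q\,\mathrm{ch}(z_!E)\rangle_P.$$

The zero section of $P$ is cut out by the regular section $(0,1)$ of $W=(N\oplus\mathcal O)/\mathcal O(-1)$, and $z^*W=N$. The Koszul resolution gives
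$$z_!E\simeq E\otimes\sum_k(-1)^k\Lambda^kW^\vee.$$
Multiplicativity of $\mathrm{ch}$, the Borel–Serre isomorphism and (I1) now give
$$\langle Q\,\mathrm{ch}(z_!E)\rangle_P\simeq\langle Q\,\mathrm{ch}(E)\,\mathrm{td}(W)^{-1}c_d(W)\rangle_P\simeq\langle Q\,\mathrm{ch}(E)\,\mathrm{td}(N)^{-1}\rangle_Y.$$
Since $T_i=-N$, the composite defines $\rho_i$. Every step is natural, and additive in $Q$ and $E$.

**Projective bundles.** Let $\pi\colon\mathbb P(V)\to Y$, with $V$ of rank $r\geq1$. By Quillen's projective bundle theorem for $K_0$ and $K_1$ [Q, §8], the functor
$$\mathcal V(Y)^r\to\mathcal V(\mathbb P(V)),\qquad (F_l)\mapsto\sum_{l=0}^{r-1}F_l(-l),$$
is an equivalence. So it suffices to construct $\rho_\pi$ for $E=F(-l)$ with $0\le l<r$, naturally and additively in $F$ and $Q$. The source is $\langle Q\,\mathrm{ch}(F)\rangle_Y$ for $l=0$ and is trivial otherwise.

Let $x_1,\dots,x_r$ be formal Chern roots of $V$. The Euler sequence $0\to\mathcal O\to V^\vee(1)\to T_\pi\to0$ and (I3) identify the target with $\langle Q\,\mathrm{ch}(F)\,\varphi(h)\rangle_{\mathbb P(V)}$, where
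$$\varphi(h)=e^{-lh}\prod_a\frac{h-x_a}{1-e^{x_a-h}}$$
is regarded as a series in $h$ and the $c_k(V)$.

Divide $\varphi$ by the monic polynomial $\prod_a(h-x_a)\simeq c_r(V^\vee(1))$. Multiples of this polynomial are trivialized by (I1), since $V^\vee(1)$ has a nowhere vanishing section. By (I2), only the coefficient of $h^{r-1}$ in the remainder contributes. With $y_a=e^{x_a}$, Lagrange interpolation shows that this coefficient is
$$\sum_a\frac{\varphi(x_a)}{\prod_{b\ne a}(x_a-x_b)}=\sum_a\frac{y_a^{\,r-1-l}}{\prod_{b\ne a}(y_a-y_b)}=\begin{cases}1,&l=0,\\0,&0<l<r.\end{cases}$$
This identifies the target with the source, and defines $\rho_\pi$. $\square$

### 4.2. The compatibilities

**Lemma 4.1.** *Let $\pi\colon\mathbb P(V)\to Y$ be a projective bundle.*

(i) *For composable regular immersions, $\rho_{ii'}=\rho_i*\rho_{i'}$.*

(ii) *Let $g\colon X\to Y$ be a regular immersion or a projective bundle. If $\pi'$ and $g'$ are the base changes of $\pi$ and $g$, then $\rho_g*\rho_{\pi'}=\rho_\pi*\rho_{g'}$.*

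(iii) *If $s$ is a section of $\pi$, then $\rho_\pi*\rho_s=\mathrm{id}$.*

(iv) *If $e$ and $\pi e$ are regular immersions, then $\rho_{\pi e}=\rho_\pi*\rho_e$.*

*Proof.* Parts (i) and (ii) are instances of Corollary 3.1.

In (iii), the section is given by an exact sequence $0\to K\to V\to L\to0$ with $L$ a line bundle. A fixed power of the ratio of the two sides is a unit that commutes with base change. Splitting the extension over $\mathbb P^1$ does not change this unit, so we may assume $V=K\oplus L$. Now apply Corollary 3.1 to the configuration $(Y,K,L)$.

For (iv), put $g=\pi e$. Then $e=g's$ for a section $s$ of $\pi'$. By (i), (ii) and (iii),
$$\rho_\pi*\rho_e=\rho_\pi*\rho_{g'}*\rho_s=\rho_g*\rho_{\pi'}*\rho_s=\rho_g.\qquad\square$$

### 4.3. Proof of (b)

Locally on $S$, factor $f=\pi i$, with $i$ a closed immersion and $\pi$ a projective bundle. The immersion is regular because $f$ is lci. We are forced to put $\rho_f=\rho_\pi*\rho_i$.

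*Independence of the factorization.* Let $f=\pi_1i_1=\pi_2i_2$. Let $e=(i_1,i_2)$ be the immersion into the fibre product of the two projective bundles, and let $p_1,p_2$ be the projections from this product. By Lemma 4.1(iv) and (ii),
$$\rho_{\pi_1}*\rho_{i_1}=\rho_{\pi_1}*\rho_{p_1}*\rho_e=\rho_{\pi_2}*\rho_{p_2}*\rho_e=\rho_{\pi_2}*\rho_{i_2}.$$
Both constructions of §4.1 give the identity for an identity morphism, by Corollary 3.1. Hence $\rho_f$ extends them.

*Composition.* Given $X\xrightarrow fY\xrightarrow gZ$, choose an embedding $\phi\colon X\to\mathbb P^a_S$. Then $f=\sigma_Y i$, where $i=(f,\phi)$ and $\sigma_Y\colon\mathbb P^a_Y\to Y$ is the projection. Choose a factorization $g=\pi e$, and let primes denote products with $\mathbb P^a$. The morphism $\pi'e'i=(gf,\phi)$ is a regular immersion. Lemma 4.1(ii) twice, followed by (i) and (iv), gives
$$\begin{aligned}\rho_g*\rho_f&=\rho_\pi*\rho_e*\rho_{\sigma_Y}*\rho_i=\rho_{\sigma_Z}*\rho_{\pi'}*\rho_{e'}*\rho_i\\&=\rho_{\sigma_Z}*\rho_{\pi'e'i}=\rho_{gf}.\end{aligned}$$

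*Gluing.* For bounded families, all these local factorizations can be chosen of bounded dimension. One exponent therefore clears the denominators of all the local isomorphisms and all the equalities above. The resulting isomorphisms of ordinary line bundles glue over $S$, for any perfect complex $E$.

The same exponent works after every base change. Functoriality, additivity, and compatibility with isomorphisms and base change hold locally by construction, hence globally. $\square$

## 5. Projection formula and duality

We formulate both properties with an auxiliary virtual bundle $T$ of constant rank on $Y$, as in (4). This makes them visibly stable under composition. Put $T'=T_f+T$.

**Projection formula.** For $F\in\mathcal V(Y)$, the required commutative square is
$$\begin{array}{ccc}
I_Y(Q,f_!(E\otimes F),T)&\xrightarrow{\ \rho_f\ }&I_X(Q,E\otimes F,T')\\
\downarrow&&\downarrow\\
I_Y(Q\,\mathrm{ch}(F),f_!E,T)&\xrightarrow{\ \rho_f\ }&I_X(Q\,\mathrm{ch}(F),E,T').
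\end{array}\tag{5}$$
The vertical arrows use $f_!(E\otimes F)\simeq f_!E\otimes F$ and the multiplicativity of $\mathrm{ch}$.

**Duality.** Let $Q^*$ be obtained from $Q$ by multiplying its degree $k$ part by $(-1)^k$. For a virtual bundle $T$ of rank $\tau$ on a family $X$ of dimension $n$, put
$$D_TE=E^\vee\otimes(\det T)^{-1}[\tau],\qquad Q^\dagger=(-1)^{n+1-\tau}Q^*.$$

Only degree $n+1$ contributes to an intersection bundle, so $\langle R\rangle_X=\langle(-1)^{n+1}R^*\rangle_X$. We also have the identity of series $\mathrm{td}(T)^*=e^{-c_1(T)}\mathrm{td}(T)$. Finally, (I3) gives
$$\mathrm{ch}(E)^*\,e^{-c_1(T)}\simeq\mathrm{ch}\big(E^\vee\otimes(\det T)^{-1}\big).$$
Together these define a natural isomorphism
$$\delta\colon I_X(Q,E,T)\longrightarrow I_X(Q^\dagger,D_TE,T).$$
It is functorial in all three arguments and additive in $Q$ and $E$. By Corollary 3.1, it is the only such isomorphism.

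Over Noetherian bases, Grothendieck duality [H, C] for an lci morphism $f\colon X\to Y$ gives an isomorphism of additive functors of $E$,
$$D_T(f_!E)\simeq f_!(D_{T'}E).\tag{6}$$
It commutes with base change in $S$, since $X$ and $Y$ are $S$-flat, and it is transitive in $f$. Sign conventions do not matter, because signs disappear after squaring.

The integer $n-\tau$ is the same for $(Y,T)$ and $(X,T')$, so $Q^\dagger$ has the same meaning on both. The required commutative square is
$$\begin{array}{ccc}
I_Y(Q,f_!E,T)&\xrightarrow{\ \rho_f\ }&I_X(Q,E,T')\\
\downarrow&&\downarrow\\
I_Y(Q^\dagger,f_!D_{T'}E,T)&\xrightarrow{\ \rho_f\ }&I_X(Q^\dagger,D_{T'}E,T').
\end{array}\tag{7}$$
The right arrow is $\delta$. The left arrow is $\delta$ followed by (6).

*Proof of Theorem B(c).* If $f$ is a regular immersion or a projective bundle, the two paths around (5) are natural, and additive in $Q$ and $E$. They agree by Corollary 3.1. The same argument applies to (7).

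For a composite $gf$, place the square for $(g,f_!E,T)$ to the left of the square for $(f,E,T_g+T)$. Their adjacent sides match because $\rho_g$ is functorial with respect to the projection isomorphism for $f$, or with respect to (6) for $f$. The outer rectangle is the square for $gf$. This follows from transitivity of the projection formula and of (6), and from functoriality of the vertical arrows with respect to $T_f+T_g\simeq T_{gf}$.

Both properties are therefore stable under $*$, and so hold for every $\rho_f$. $\square$

## 6. Proof of Theorem A

**Existence.** Apply Theorem B to $f\colon X\to S$ with $Q=1$ and $T=0$. By (I3),
$$\langle\mathrm{ch}(f_!E)\rangle_S=\langle c_1(f_!E)\rangle_S\simeq\lambda_f(E),$$
so $\rho_f$ gives an isomorphism $\mathrm{RR}_f(E)$. Properties 1–3 are part of Theorem B(b). Property 6 is the equality $\rho_{fi}=\rho_f*\rho_i$.

Property 4 is square (5). It also holds in the following explicit form. For a bundle $F$ of rank $r$ on $S$, each side $\Phi$ of the isomorphism has a projection isomorphism
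$$\Phi(E\otimes f^*F)\simeq\Phi(E)^r\otimes(\det F)^{\chi(E)}.$$
On the right-hand side this is [EF1, Corollary 8.6], with the exponent given by the classical Riemann–Roch formula on fibres. To check that $\mathrm{RR}_f$ intertwines the two, work locally on $S$ and take $F=\mathcal O^{\oplus r}$. Both projection isomorphisms make sense for an arbitrary family and an arbitrary $T$ in place of $T_f$. By Corollary 3.1 they coincide with the additivity isomorphisms, which $\mathrm{RR}_f$ respects.

For property 5, note that $\delta$ on the family $S\to S$ is the usual identification $\det F\simeq(\det F^\vee)^{-1}$. Indeed, both are additive, $F$ is locally a virtual multiple of $\mathcal O_S$, and over $\mathbb Z$ they can differ only by a sign. Square (7) therefore says that $\mathrm{RR}_f$ carries the Grothendieck duality isomorphism
$$\lambda_f(E)\simeq\lambda_f(E^\vee\otimes\omega_f)^{(-1)^{n+1}}$$
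to the isomorphism
$$\delta\colon\langle\mathrm{ch}(E)\,\mathrm{td}(T_f)\rangle_X\simeq\langle\mathrm{ch}(E^\vee\otimes\omega_f)\,\mathrm{td}(T_f)\rangle_X^{(-1)^{n+1}}.$$

**Uniqueness.** Consider two systems satisfying properties 2, 3 and 6. We may compare them locally on $S$. By property 6, it suffices to compare them for $\mathbb P^a_S\to S$. Locally on $S$, every class in $K_0(\mathbb P^a_S)$ is an integer combination of the $\mathcal O(l)$, so by property 3 we may take $E=\mathcal O(l)$. By property 2, a fixed power of the ratio then comes from $\mathbb Z^\times=\{\pm1\}$. Its square is 1. $\square$

**Remark.** The isomorphisms of [EF2] for immersions and projective bundles, and its duality isomorphism for the right-hand side, are natural in the sense of §3. By Corollary 3.1 they coincide with our $\rho_i$, $\rho_\pi$ and $\delta$. So properties 5 and 6 have the same meaning here as there, and $\mathrm{RR}_f$ is the isomorphism of Eriksson and Freixas i Montplet.
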